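\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\Gm{\mathbb G_m}
\def\OO{\mathcal O}\def\EE{\mathcal E}\def\FF{\mathcal F}\def\HH{\mathcal H}
\def\RR{\mathcal R}\def\VV{\mathcal V}\def\WW{\mathcal W}\def\ZZ{\mathcal Z}
\def\pp{\mathbf p}\def\uu{\mathbf u}\def\vv{\mathbf v}\def\ww{\mathbf w}
\def\xx{\mathbf x}\def\yy{\mathbf y}
\def\Db{\mathrm D^b}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\ch}{ch}
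\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[O'Grady's filtration for twisted sheaves on K3s]{O'Grady's filtration for twisted sheaves on K3s:\\ coisotropic subvarieties, Lagrangian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\alpha)$ be a twisted K3 surface of any Picard rank. Assume that the order of $\alpha$ is prime to the greatest common divisor of the intersection numbers of divisors on $X$.
\begin{enumerate}
\item We prove the twisted form of O'Grady's conjecture on second Chern classes, for every object of $\Db(X,\alpha)$.
\item We deduce Voisin's conjectures on coisotropic subvarieties and on surface decompositions, and O'Grady's conjecture on Lagrangian coverings, for all hyperk\"ahler moduli spaces of Bridgeland-stable objects on $(X,\alpha)$.
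\end{enumerate}
For arbitrary $\alpha$, statement (b) holds for all Mukai vectors in an explicit sublattice of finite index. The proof uses an additive invariant of families of sheaves with constant Chern character in the Chow ring. Its additivity allows us to combine rational curves lying on different Fourier-Mukai partners of $(X,\alpha)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

A moduli space of sheaves on a K3 surface has a birational Lagrangian fibration when its Mukai vector is orthogonal to an isotropic class \cite{BM:MMP}. This condition is not preserved by taking sums. We show that its consequences for zero-cycles nevertheless extend to the whole lattice spanned by such vectors.

\section{Introduction}

\subsection*{Overview}
Let $(X,\alpha)$ be a twisted K3 surface, $\vv$ a primitive Mukai vector with $\vv^2=2n-2>0$, and $\sigma\in\Stab^\dag(X,\alpha)$ a generic stability condition. The moduli space $M_\sigma(\vv)$ is a projective hyperk\"ahler manifold of dimension $2n$. Bayer and Macr\`i \cite{BM:MMP} determined its birational contractions and Lagrangian fibrations from the Mukai lattice. Exceptional loci give coisotropic subvarieties swept out by rationally equivalent points, and fibrations give coverings by Lagrangian subvarieties.

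Such subvarieties are expected to exist even in the absence of contractions and fibrations. The \emph{orbit} $O_x$ of a point $x$ of a projective manifold is the set of points rationally equivalent to $x$. It is a countable union of subvarieties.

\begin{Con}\label{conj}
Let $M$ be a projective hyperk\"ahler manifold of dimension $2n$.
\begin{enumerate}
\item \textup{(Voisin \cite{Voisin:coisotropic})} For $0\le i\le n$, the set $\{x\in M:\dim O_x\ge i\}$ has dimension $2n-i$.
\item \textup{(O'Grady, see \cite{Voisin:Lefschetz})} $M$ is covered by a family of Lagrangian subvarieties.
\item \textup{(Voisin \cite{Voisin:triangle})} There is a smooth projective variety $R$, with generically finite surjective maps to $M$ and to a product of $n$ surfaces, on which the symplectic form of $M$ is a sum of holomorphic two-forms pulled back from the factors.
\end{enumerate}
\end{Con}

In (a), Voisin proved that the dimension is at most $2n-i$, and that components of this dimension are coisotropic. The problem is to construct them.

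For untwisted moduli spaces, the conjecture follows from a bound on the second Chern class in $\CH_0(X)$, due to O'Grady, Voisin, and Shen, Yin and Zhao \cite{OGrady,Voisin:K3,SYZ}, together with \cite{MZ}. To state the bound, let $o_X$ be the class of a point on a rational curve, and set
\[
A:=\CH_0(X)_\Q/\Q\,o_X .
\]
\emph{O'Grady's filtration} $S_d\subset A$ consists of the classes of effective zero-cycles of degree $d$. For $E\in\Db(X,\alpha)$, let $c(E)\in A$ be the class of $\ch_2(E)$, and let $d(E):=\frac12\dim\Ext^1(E,E)$. The simplest form of our result is the following.

\begin{Thm}\label{thm:coprime}
Assume that the order of $\alpha$ is prime to $\gcd\{D.D':D,D'\in\NS(X)\}$. Then:
\begin{enumerate}
\item $c(E)\in S_{d(E)}$ for every $E\in\Db(X,\alpha)$;
\item Conjecture \ref{conj} holds for $M_\sigma(\vv)$, for all $\vv$ and $\sigma$ as above.
\end{enumerate}
\end{Thm}

For instance, if the intersection form on $\NS(X)$ is not divisible by any prime, the theorem applies to every Brauer class on $X$.

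\subsection*{A sublattice of the Mukai lattice}
Now let $\alpha$ be arbitrary, of order $r$, and write $\Lambda:=H^*_{\mathrm{alg}}(X,\alpha,\Z)$.

\begin{Def}\label{def:flat}
Let $\Lambda^\flat\subset\Lambda$ be the subgroup generated by the spherical classes, and by the classes orthogonal to some non-zero isotropic class of $\Lambda$. We set $\kappa:=[\Lambda:\Lambda^\flat]$.
\end{Def}

\begin{Thm}\label{thm:filtration}
If $E$ is an $\alpha$-twisted coherent sheaf with $\vv(E)\in\Lambda^\flat$, then $c(E)\in S_{d(E)}$. If $\kappa=1$, the same holds for every $E\in\Db(X,\alpha)$.
\end{Thm}

\begin{Thm}\label{thm:moduli}
Let $\vv\in\Lambda$ be primitive with $\vv^2>0$, and let $\sigma$ be generic. If $\vv\in\Lambda^\flat$, then Conjecture \ref{conj} holds for $M_\sigma(\vv)$.
\end{Thm}

Theorem \ref{thm:coprime} follows from these two statements and the next one. Choose $b\in H^2(X,\Z)$ such that $b/r$ is a B-field lift of $\alpha$.

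\begin{Prop}\label{prop:kappa}
A class lies in $\Lambda^\flat$ if and only if its rank is divisible by $\kappa r$. The index $\kappa$ divides each of the integers
\[
r,\qquad D.D',\qquad b.D\qquad\qquad(D,D'\in\NS(X)).
\]
Moreover, $\kappa=1$ if $r\le2$ or $\rho(X)\ge4$.
\end{Prop}

In Section \ref{sec:applications} we apply these results to manifolds of $K3^{[n]}$-type that are not given as moduli spaces, and to filtrations on $\CH_0(M_\sigma(\vv))$.

\subsection*{The method}
Voisin treats an untwisted bundle $E$ by counting the degeneracy loci of sections of $E(m)$. This count is sharp because $\OO_X$ is rigid and has rank one. A twisted K3 surface may have no rigid object at all; see Example \ref{ex:new}.

We replace rigid bundles by families of sheaves on which $c$ is constant. The \emph{defect} of such a family is the amount by which its dimension, as a stack, falls short of $\vv^2/2$. After a sufficiently negative twist, the defect is additive under direct sums, kernels and cokernels (Proposition \ref{prop:operations}). Stability plays no role here. As a result, a sheaf can be treated as soon as its rank lies in the \emph{group} generated by the ranks of families of defect zero. Line bundles on rational curves in the various Fourier-Mukai partners of $(X,\alpha)$ give many such families. Their ranks are large, but an identity in the Mukai lattice shows that their greatest common divisor is small.

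\subsection*{Limits of the results}
We do not prove Conjecture \ref{conj} for all twisted moduli spaces. The index $\kappa$ can be larger than one (Example \ref{ex:left}), and our argument does not reach vectors outside $\Lambda^\flat$. It also says nothing about hyperk\"ahler manifolds of Picard rank one.

\subsection*{Relation to previous work}
For $\alpha=1$, Theorem \ref{thm:filtration} was proved for spherical objects in \cite{Huybrechts:Chow,Voisin:K3}, for many stable sheaves in \cite{OGrady}, for simple bundles in \cite{Voisin:K3}, and in general in \cite{SYZ}.

The twisted theory was developed by Chen, Li, Zhang and Zhang \cite{CLZZ}; see also \cite{Mazzanti}. The idea of using a twisted bundle on a constant cycle Lagrangian subvariety as a reference object is theirs. S.~Li and Z.~Li \cite{LL} recently showed that such bundles satisfy $c=0$, and we use their theorem. The comparison results of this theory assume that a reference bundle of rank exactly $r$ exists. This was known when $r\le2$ or $\rho(X)\ge4$; see \cite[Corollary 1.3 and Lemma 2.3]{LL}. The case $\rho(X)\ge 4$ rests on an isotropic divisor class on the moduli space of rank $r$ bundles itself. Constant cycle Lagrangians in general Lagrangian fibrations were constructed by Lin \cite{Lin}.

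The orbit count in Section \ref{sec:equal} adapts the one in \cite{Voisin:K3}. The dimension counts in Section \ref{sec:packets} reflect the principle, familiar from \cite{Nakajima}, that short exact sequences on a K3 surface define Lagrangian correspondences. The new steps are the passage from a single reference bundle to a group of ranks, and the computation in Proposition \ref{prop:kappa}.

\subsection*{Notation and Convention}
We work over $\C$, and all K3 surfaces are projective. We fix an ample line bundle $\OO(1)$ on $X$. Twisted sheaves are sheaves of weight one on the $\mu_r$-gerbe defined by $b$. This gerbe has the same rational Chow ring as $X$, which defines $\ch(E)\in\CH^*(X)_\Q$. A \emph{bundle} is a non-zero locally free twisted sheaf. The Mukai pairing satisfies $(\vv(E),\vv(F))=-\chi(E,F)$, and $\pp=(0,0,1)$ is the class of a point. Dimensions of stacks may be negative; for example, $\dim BG=-\dim G$.

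\section{Review: zero-cycles on K3 surfaces, twisted sheaves, moduli spaces}\label{sec:review}

\subsection*{Zero-cycles}
The class $o_X$ is well defined, and the product of any two divisors is a multiple of it \cite{BV}. Hence $c$ is additive in exact sequences, and does not change under tensoring with a line bundle. The group $\CH_0(X)$ is torsion-free \cite{Roitman}. Two cycles of the same degree are therefore rationally equivalent if and only if they agree in $A$.

Every ample linear system on $X$ contains a sum of rational curves, and every point lies on an integral curve of geometric genus at most one; see \cite[Chapter 13]{Huybrechts:book}. In particular, integral rational curves generate $\NS(X)$. There are infinitely many of them \cite{CGL}. The next lemma is essentially in \cite{OGrady}.

\begin{Lem}\label{lem:Sd}
We have $S_d+S_e=S_{d+e}$ and $\Q\cdot S_d=S_d$.
\end{Lem}

\begin{proof}
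The first equality is clear, and it reduces the second to $d=1$. Let $x\in X$. If $x$ lies on a rational curve, its class in $A$ is zero. Otherwise it lies on a curve whose normalization $\Gamma$ has genus one. This curve meets an ample sum of rational curves, so we can choose an origin of $\Gamma$ with class zero. The natural map $\Gamma\to A$ is then a homomorphism. Its image is divisible, hence a $\Q$-subspace. It contains $[x]$ and is contained in $S_1$.
\end{proof}

\begin{Thm}[Mumford \cite{Mumford}, Voisin \cite{Voisin:K3}]\label{thm:Voisin}
Let $Z$ be an irreducible locally closed subset of the symmetric product $X^{(N)}$, consisting of reduced cycles that all have the same class $z\in A$. Then $\dim Z\le N$, and $z\in S_{N-\dim Z}$.
\end{Thm}

\subsection*{Moduli spaces}
Let $\vv$ be primitive of positive rank with $\vv^2\ge-2$, and let $H$ be a generic polarization. We write $M_H(\vv)$ for the moduli space of Gieseker stable twisted sheaves, and $\EE$ for its twisted universal family.

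\begin{Thm}[Yoshioka \cite{Yoshioka}]\label{thm:Yoshioka}
The space $M_H(\vv)$ is non-empty, smooth and projective, of dimension $\vv^2+2$.
\begin{enumerate}
\item If $\vv^2=0$, then $Y=M_H(\vv)$ is a K3 surface. For some $\alpha'\in\Br(Y)$, the kernel $\EE$ gives an equivalence $\Db(Y,\alpha')\to\Db(X,\alpha)$. The induced isometry of Mukai lattices sends the class of a point to $\vv$.
\item If $\vv^2>0$, then $M_H(\vv)$ is hyperk\"ahler, and the correspondence $\ch_2(\EE)$ sends the symplectic form of $X$ to a symplectic form.
\end{enumerate}
\end{Thm}

\begin{Thm}[{\cite[Section 7]{BM:projectivity}, following \cite{MYY}}]\label{thm:reduction}
Let $\vv$ be primitive with $\vv^2>0$, and let $\sigma$ be generic. There is a twisted K3 surface $(Y,\alpha')$ and an equivalence $\Db(X,\alpha)\cong\Db(Y,\alpha')$ identifying $M_\sigma(\vv)$ with a moduli space of Gieseker stable twisted sheaves of positive rank, for a generic polarization on $Y$.
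\end{Thm}

\begin{Thm}[Marian-Zhao \cite{MZ}]\label{thm:MZ}
Two points $E,F\in M_H(\vv)$ are rationally equivalent if and only if $c(E)=c(F)$.
\end{Thm}

The proof in \cite{MZ} expresses the class of the point $F$ as a Chern class of the relative $\Ext$ complex of $F$ and $\EE$, and then applies Grothendieck-Riemann-Roch. It works equally well for twisted sheaves; see \cite{CLZZ,Mazzanti} for this setting.

\begin{Thm}[{Li-Li \cite[Theorem 1.2 and Section 4]{LL}}]\label{thm:LL}
There are a primitive isotropic class $\uu_0$ of positive rank, a generic polarization $H$, and an integral rational curve in $M_H(\uu_0)$, all of whose points are bundles $W$ with $c(W)=0$.
\end{Thm}

\section{Packets of sheaves and their defect}\label{sec:packets}

Let $\mathfrak M$ be the algebraic stack of $\alpha$-twisted coherent sheaves on $X$; see \cite{Lieblich}.

\begin{Def}
A \emph{packet} is an irreducible algebraic stack $\ZZ$ of finite type over $\C$, together with a morphism $\ZZ\to\mathfrak M$, such that
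\begin{enumerate}
\item the functor $\ZZ(\C)\to\mathfrak M(\C)$ is fully faithful, and
\item the class $c(E)$ is the same for all $E\in\ZZ(\C)$.
\end{enumerate}
We write $c(\ZZ)$, $\vv(\ZZ)$ and $\rk\ZZ$ for the common invariants of its sheaves. Its \emph{defect} is
\[
e(\ZZ):=\tfrac12\,\vv(\ZZ)^2-\dim\ZZ .
\]
\end{Def}

Passing to a non-empty open substack, or tensoring with $\OO(m)$, changes neither $c$ nor $e$.

\begin{Ex}\label{ex:packets}
\leavevmode
\begin{enumerate}
\item A single sheaf $E$ defines the packet $B\Aut(E)$. By Serre duality, its defect is
\[
\tfrac12\vv(E)^2+\dim\Hom(E,E)=d(E).
\]
\item Let $T\subset M_H(\vv)$ be an irreducible subvariety on which $c$ is constant, and let $\dim M_H(\vv)=2n$. The preimage of $T$ in the stack of stable sheaves is a packet of dimension $\dim T-1$ and defect $n-\dim T$.
\item In particular, Theorem \ref{thm:LL} gives a packet of bundles $\WW_0$ with $e(\WW_0)=0$ and $c(\WW_0)=0$. We denote its rank by $r_0$.
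\end{enumerate}
\end{Ex}

\begin{Prop}\label{prop:operations}
Let $\ZZ$ be a packet, and let $\WW$ be a packet of bundles. For $m\gg0$, and with $E$ and $W$ ranging over $\ZZ(\C)$ and $\WW(\C)$, each of the following collections is either empty, or is the set of sheaves of a packet with defect $e(\ZZ)+e(\WW)$:
\begin{enumerate}
\item the direct sums $E\oplus W(-m)$;
\item the kernels of surjections $W(-m)\to E$;
\item the cokernels of injections $W(-m)\to E$.
\end{enumerate}
The corresponding values of $c$ are $c(\ZZ)+c(\WW)$, $c(\WW)-c(\ZZ)$ and $c(\ZZ)-c(\WW)$.
\end{Prop}

\begin{proof}
Both families are bounded. We can thus choose $m$ such that, for all $E$ and $W$, the untwisted sheaf $\HH om(W(-m),E)$ is globally generated and has no higher cohomology. Replace $\WW$ by $\WW(-m)$. Serre duality gives
\begin{equation}\label{eq:vanishing}
\Hom(E,W)=\Ext^1(E,W)=0\qquad\text{for all }E\in\ZZ(\C),\ W\in\WW(\C).
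\end{equation}
Write $\vv=\vv(\ZZ)$ and $\ww=\vv(\WW)$. The spaces $\Hom(W,E)$ are the fibers of a vector bundle $\mathbb H$ of rank $-(\vv,\ww)$ on $\ZZ\times\WW$.

(a) Consider the stack of extensions $0\to E\to F\to W\to0$. Since $\Ext^{>0}(W,E)=0$, it is the classifying stack of the vector group $\mathbb H$ over $\ZZ\times\WW$. It is irreducible of dimension $\dim\ZZ+\dim\WW+(\vv,\ww)$. By \eqref{eq:vanishing}, every isomorphism $F\to F'$ between two middle terms identifies $E$ with $E'$. Hence the morphism to $\mathfrak M$ given by $F$ is fully faithful on $\C$-points. The defect is
\[
\tfrac12(\vv+\ww)^2-\dim\ZZ-\dim\WW-(\vv,\ww)=e(\ZZ)+e(\WW).
\]

For (b) and (c) we use the total space of $\mathbb H$. Its points are triples $(E,W,\varphi\colon W\to E)$, and its isomorphisms are pairs of isomorphisms commuting with the maps $\varphi$. Surjectivity of $\varphi$ is an open condition, and the kernels form a flat family over this locus. The same holds for injectivity and cokernels. Either open substack, if non-empty, is irreducible of dimension $\dim\ZZ+\dim\WW-(\vv,\ww)$. The Mukai vector is $\pm(\ww-\vv)$, so the defect is again $e(\ZZ)+e(\WW)$. It remains to check full faithfulness.

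(b) Let $K\subset W$ and $K'\subset W'$ be two kernels. By \eqref{eq:vanishing}, restriction $\Hom(W,W')\to\Hom(K,W')$ is bijective. Thus an isomorphism $K\to K'$ extends uniquely to a map $W\to W'$. Its inverse extends as well, and by uniqueness the two extensions are inverse to each other. We obtain a unique isomorphism of triples.

(c) Let $E\to F$ and $E'\to F'$ be two cokernels. By \eqref{eq:vanishing}, the map $\Hom(E,E')\to\Hom(E,F')$ is bijective. Thus an isomorphism $F\to F'$ lifts uniquely to a map $E\to E'$, and we conclude as in (b).

The values of $c$ follow from additivity.
\end{proof}

We refer to the packet in (a) as a \emph{sum} of $\ZZ$ and $\WW$. Repeated sums of $\WW_0$ are packets of bundles with $e=0$ and $c=0$, and their ranks run through all positive multiples of $r_0$.

\begin{Lem}\label{lem:bundles}
For every packet $\ZZ$ there is a packet of bundles $\VV$ with
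\[
e(\VV)=e(\ZZ),\qquad c(\VV)=c(\ZZ),\qquad \rk\VV\equiv\rk\ZZ\pmod{r_0}.
\]
\end{Lem}

\begin{proof}
Fix $E\in\ZZ(\C)$. Let $\WW$ be a sum of copies of $\WW_0$ with $\rk\WW\ge\dim E(x)+2$ for all $x\in X$, where $E(x)$ is the fiber at $x$. Fix $W\in\WW(\C)$. At each point $x$, the non-surjective linear maps $W(x)\to E(x)$ have codimension at least three. For $m\gg0$ the sheaf $\HH om(W(-m),E)$ is globally generated, so a general map $W(-m)\to E$ is surjective.

Proposition \ref{prop:operations}(b) now gives a packet of torsion-free sheaves with the same defect as $\ZZ$. Its class is $-c(\ZZ)$, and its rank is congruent to $-\rk\ZZ$ modulo $r_0$. We apply this construction a second time. On a smooth surface, the kernel of a surjection from a bundle to a torsion-free sheaf is locally free, so the result is the required packet.
\end{proof}

\section{Bundles of equal rank}\label{sec:equal}

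\begin{Prop}\label{prop:equal}
Let $\VV$ and $\WW$ be packets of bundles of the same rank, and set $e:=e(\VV)+e(\WW)$. Then $e\ge0$, and $c(\VV)-c(\WW)\in S_e$.
\end{Prop}

\begin{proof}
Set $z:=c(\VV)-c(\WW)$.

\medskip\noindent
\textbf{Step 1.} We pass to line bundles on curves.

Take $m\gg0$. The determinant of a map $\varphi\colon W(-m)\to V$ is a section of an untwisted ample line bundle. As $\Pic(X)$ is discrete, this line bundle does not depend on $V$ and $W$. Let $U$ be the set of smooth curves in its linear system. They are connected, of some genus $g$.

Since $\HH om(W(-m),V)$ is globally generated, a general $\varphi$ is transverse to the rank stratification. Matrices of corank at least two have codimension four. Hence $\det\varphi$ defines a curve $\iota\colon C\hookrightarrow X$ in $U$, and the cokernel of $\varphi$ is $\iota_*L$ for a twisted line bundle $L$ on $C$. This is an open condition on $(V,W,\varphi)$. By Proposition \ref{prop:operations}(c), we obtain a packet $\FF$ of such sheaves with $c(\FF)=z$ and $e(\FF)=e$. Since $\vv(\FF)^2=C^2=2g-2$, we have
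\[
\dim\FF=g-1-e .
\]

\medskip\noindent
\textbf{Step 2.} We remove the twist.

The power $L^{\otimes r}$ is an ordinary line bundle on $C$. Sending $\iota_*L$ to $(C,L^{\otimes r})$ defines a morphism from $\FF$ to the relative Picard scheme of the universal curve over $U$. Two twisted line bundles with the same $r$-th power differ by an $r$-torsion point of $\Pic(C)$. Each non-empty fiber therefore has finitely many isomorphism classes of points. Each of them has automorphism group $\Gm$, so the fiber has dimension $-1$. It follows that the image contains an irreducible locally closed subset $T$ of dimension $g-e$.

By Grothendieck-Riemann-Roch, $\ch_2(\iota_*L)=\iota_*c_1(L)-\frac12C^2$, and the last term vanishes in $A$. Hence every $(C,P)\in T$ satisfies $\iota_*c_1(P)=rz$ in $A$.

\medskip\noindent
\textbf{Step 3.} We count divisors.

Choose $k$ such that $N:=\deg P(k)$ is larger than $2g$. Then $P(k)$ is very ample and $|P(k)|\cong\P^{N-g}$. The triples $(C,P,D)$, with $(C,P)\in T$ and $D\in|P(k)|$ reduced, form a variety of dimension
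\[
(g-e)+(N-g)=N-e .
\]
Since $N>C^2$, the cycle $D$ lies on only one curve of $U$. It thus determines $C$, and then $P$. So this variety injects into $X^{(N)}$, and all cycles in its image have class $rz$. Theorem \ref{thm:Voisin} gives $e\ge0$ and $rz\in S_e$. By Lemma \ref{lem:Sd}, $z\in S_e$.
\end{proof}

\begin{Cor}\label{cor:zero}
Every packet of bundles $\WW$ of defect zero satisfies $c(\WW)=0$.
\end{Cor}

\begin{proof}
Compare a sum of $r_0$ copies of $\WW$ with a sum of $\rk\WW$ copies of $\WW_0$. Proposition \ref{prop:equal} gives $r_0\,c(\WW)\in S_0=\{0\}$.
\end{proof}

\section{Packets of defect zero}\label{sec:zero}

Let $\RR\subset\Z_{>0}$ be the set of ranks of packets of bundles of defect zero. It contains $r_0$, and it is closed under addition by Proposition \ref{prop:operations}(a). The subgroup $\langle\RR\rangle\subset\Z$ that it generates therefore consists of the differences of two elements of $\RR$. By Lemma \ref{lem:bundles}, this subgroup contains the rank of \emph{every} packet of defect zero, whether or not its sheaves are locally free.

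\begin{Lem}\label{lem:FM}
Let $\uu\in\Lambda$ be a primitive isotropic class of positive rank. Then $\uu^\perp$ is generated by Mukai vectors of packets of defect zero.
\end{Lem}

\begin{proof}
Let $Y=M_H(\uu)$, and let $\Phi\colon\Db(Y,\alpha')\to\Db(X,\alpha)$ be the equivalence of Theorem \ref{thm:Yoshioka}, with kernel $\EE$. Let $C\subset Y$ be an integral rational curve of arithmetic genus $g$, and let $y\in C$ be a smooth point. The Brauer group of $C$ vanishes, so $C$ carries an $\alpha'$-twisted line bundle $L$. The group $J:=\Pic^0(C)$ is a product of copies of $\mathbb G_a$ and $\Gm$. As a variety, it is an open subset of $\mathbb A^g$. For $P\in J$ and $k\in\Z$, set
\[
E_{P,k}:=\Phi\bigl(L\otimes P(ky)\bigr).
\]
A Poincar\'e bundle on $C\times J$ puts these objects in a family.

The sheaf $\EE$ is flat over $Y$. Apply Serre vanishing to the projection $C\times X\times J\to X\times J$. It shows that, for all $k\gg0$, the objects $E_{P,k}$ are sheaves and form a flat family over $J$. We get a morphism $J\times B\Gm\to\mathfrak M$, with $\Gm$ acting by scalars. It is fully faithful on $\C$-points, because $\Phi$ is an equivalence.

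The pull-back $\CH^*(X)\to\CH^*(X\times J)$ is surjective, as $J$ is open in affine space. Hence $c(E_{P,k})$ does not depend on $P$, and $J\times B\Gm$ is a packet. It has dimension $g-1$, and its Mukai vector has square $C^2=2g-2$. Its defect is therefore zero.

Let $\pp_Y$ be the class of a point of $Y$. Increasing $k$ by one adds $\pp_Y$ to $\vv(L(ky))$. The image of $\vv(L(ky))$ in $\pp_Y^\perp/\Z\pp_Y=\NS(Y)$ is $[C]$. Since rational curves generate $\NS(Y)$, these classes generate $\pp_Y^\perp$ as $C$ and $k\gg0$ vary. Finally, $\Phi_*(\pp_Y^\perp)=\uu^\perp$.
\end{proof}

\begin{Prop}\label{prop:ranks}
The group $\langle\RR\rangle$ contains the rank of every class in $\Lambda^\flat$.
\end{Prop}

\begin{proof}
It suffices to treat a generator $\ww$ as in Definition \ref{def:flat}, and we may assume $\rk\ww>0$. If $\ww^2=-2$, the stable sheaf of class $\ww$ is a packet of defect zero.

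Otherwise, $\ww$ is orthogonal to a non-zero isotropic class. By Lemma \ref{lem:FM}, it is enough to find such a class of non-zero rank. If $\ww^2=0$, take $\ww$ itself. If $\ww^2\ne0$, then $\ww^\perp_\Q$ is a non-degenerate isotropic quadratic space, so it is spanned by isotropic vectors. These cannot all have rank zero, since $\ww$ is not proportional to $\pp$.
\end{proof}

\section{The index of the sublattice}\label{sec:index}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
The lattice $\Lambda$ consists of the classes $(a,\ell,s)\in H^*(X,\Z)$ with $\ell-ab/r\in\NS(X)_\Q$. As $\alpha$ has order $r$, such a class has rank $a\in r\Z$. Hence
\[
\Lambda=\Z\xx_0\oplus\pp^\perp,\qquad \xx_0:=(r,b,0),\qquad \pp^\perp=\{(0,D,s):D\in\NS(X),\ s\in\Z\},
\]
as abelian groups. Since $\pp$ is isotropic, $\Lambda^\flat$ contains $\pp^\perp$. So membership in $\Lambda^\flat$ depends only on the rank.

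Let $\xx\in\Lambda$ have rank $r$, so that $(\xx,\pp)=-r$, and let $\yy\in\pp^\perp$. Put $q:=\xx^2/2$, and define
\begin{equation}\label{eq:identity}
\uu:=r\xx+q\pp,\qquad \ww:=(\xx,\yy)\,\xx-q\yy .
\end{equation}
Then $\uu\ne0$, and
\[
\uu^2=2qr^2-2qr^2=0,\qquad(\uu,\xx)=qr,\qquad(\uu,\yy)=r(\xx,\yy).
\]
It follows that $(\uu,\ww)=0$, so $\ww\in\Lambda^\flat$. The rank of $\ww$ is $r(\xx,\yy)$. The case $\yy=\pp$ shows that $\kappa$ is finite, which proves the first claim. In general we find that $\kappa$ divides $(\xx,\yy)$. We now take for $(\xx,\yy)$ the pairs
\[
(\xx_0,\pp),\qquad\bigl(\xx_0,(0,D,0)\bigr),\qquad\bigl(\xx_0+(0,D',0),(0,D,0)\bigr).
\]
Their pairings are $-r$, $b.D$ and $b.D+D.D'$. This proves the second claim.

If $r\le2$, we can choose $s$ such that $(r,b,s)^2=b^2-2rs$ is $0$ or $-2$. This class has rank $r$ and lies in $\Lambda^\flat$. If $\rho(X)\ge4$, then either $\xx_0$ is isotropic, or $\xx_0^\perp$ is non-degenerate and indefinite of rank at least five. In the latter case $\xx_0^\perp$ is isotropic by Meyer's theorem. Either way, $\xx_0\in\Lambda^\flat$.
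\end{proof}

\section{Main theorems}\label{sec:main}

\begin{Thm}\label{thm:packets}
Let $\ZZ$ be a packet with $\vv(\ZZ)\in\Lambda^\flat$. Then $e(\ZZ)\ge0$, and $c(\ZZ)\in S_{e(\ZZ)}$.
\end{Thm}

\begin{proof}
Let $\VV$ be the packet of bundles given by Lemma \ref{lem:bundles}. By Proposition \ref{prop:ranks}, its rank lies in $\langle\RR\rangle$. So there are packets of bundles $\WW_1,\WW_2$ of defect zero with
\[
\rk\VV+\rk\WW_1=\rk\WW_2 .
\]
By Corollary \ref{cor:zero}, $c(\WW_1)=c(\WW_2)=0$. A sum of $\VV$ and $\WW_1$ therefore has defect $e(\ZZ)$ and class $c(\ZZ)$. Apply Proposition \ref{prop:equal} to this sum and $\WW_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
For a sheaf, apply Theorem \ref{thm:packets} to Example \ref{ex:packets}(a). Now let $\kappa=1$, and let $E$ be a complex with cohomology sheaves $E^i$. We reduce to sheaves as in \cite{SYZ}. The spectral sequence
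\[
E_2^{p,q}=\bigoplus_i\Ext^p(E^i,E^{i+q})\ \Longrightarrow\ \Ext^{p+q}(E,E)
\]
is concentrated in $0\le p\le2$. Hence $E_2^{1,0}$ survives, and $\sum_i d(E^i)\le d(E)$. Since $c(E)=\sum_i(-1)^ic(E^i)$, Lemma \ref{lem:Sd} gives the claim.
\end{proof}

For moduli spaces of sheaves we prove a more precise statement than Theorem \ref{thm:moduli}. The deduction of part (a) from the bound on $c$ follows \cite{OGrady,SYZ}.

\begin{Thm}\label{thm:Gieseker}
Let $\vv\in\Lambda^\flat$ be primitive in $\Lambda$, of positive rank, with $\vv^2=2n-2>0$. Let $M=M_H(\vv)$ for a generic polarization $H$, and let $\omega$ be a symplectic form on $X$.
\begin{enumerate}
\item There is a smooth projective variety $R$ with generically finite surjective maps $f\colon R\to M$ and $h=(h_1,\dots,h_n)\colon R\to X^n$ such that $c(f(t))=\sum_j[h_j(t)]$ for all $t\in R$. Moreover, $f^*\omega_M=\sum_jh_j^*\omega$ for a symplectic form $\omega_M$ on $M$.
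\item For $E\in M$ and $0\le i\le n$, we have $\dim O_E\ge i$ if and only if $c(E)\in S_{n-i}$. The set of these points has dimension $2n-i$.
\item $M$ is covered by a family of Lagrangian subvarieties.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) The set
\[
\Bigl\{(E,x_1,\dots,x_n)\in M\times X^n: c(E)=\textstyle\sum_j[x_j]\Bigr\}
\]
is a countable union of closed subvarieties. By Theorem \ref{thm:filtration}, it surjects onto $M$. One of these subvarieties must dominate $M$. Cutting it with hyperplanes and resolving singularities, we get $R$, $f$ and $h$, with $f$ generically finite and surjective.

Consider the following two correspondences from $R$ to $X$: the pull-back of $\ch_2(\EE)$, and the sum of the graphs of the maps $h_j$. On every point of $R$ they differ by the same multiple of $o_X$. By Mumford's theorem, in its form for correspondences (see \cite[Chapter 10]{Voisin:book}), they act in the same way on $\omega$. Thus $f^*\omega_M=\sum_jh_j^*\omega$, where $\omega_M$ is the symplectic form of Theorem \ref{thm:Yoshioka}(b). This form is generically non-degenerate on $R$. So $h$ is generically finite, and hence surjective.

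For the rest of the proof, fix a dense open subset $U\subset X^n$ such that $f$ and $h$ are both \'etale on $h^{-1}(U)$.

(b) Suppose that $O_E$ contains an irreducible subvariety of dimension $i$. Then $c$ is constant on it. By Example \ref{ex:packets}(b) and Theorem \ref{thm:packets}, $c(E)\in S_{n-i}$.

For the converse, recall that rational curves are Zariski dense in $X$. We can therefore choose rational curves $C_1,\dots,C_i$ such that
\[
P:=C_1\times\dots\times C_i\times X^{n-i}
\]
meets $U$. Let $Z$ be an irreducible component of $h^{-1}(P)$ that dominates $P$. Both $Z$ and $f(Z)$ have dimension $2n-i$. So does the image $Z'\subset M\times X^{n-i}$ of $Z$ under $(f,h_{i+1},\dots,h_n)$.

The variety $Z'$ surjects onto $X^{n-i}$, so all fibers of this projection have dimension at least $i$. The fiber over $(x_{i+1},\dots,x_n)$ is a closed subset of $M$ on which $c=\sum_{j>i}[x_j]$. By Theorem \ref{thm:MZ}, it lies in the orbit of every $E$ with this value of $c$. This proves the equivalence. It also shows that $\{E:\dim O_E\ge i\}$ contains $f(Z)$, which has dimension $2n-i$. The opposite inequality is Voisin's general bound \cite{Voisin:coisotropic}.

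(c) Let $C_1,\dots,C_n$ vary in a very ample linear system on $X$. The products $C_1\times\dots\times C_n$ are Lagrangian in $X^n$ and cover it. By (a), the closures of the sets $f\bigl(h^{-1}(U\cap(C_1\times\dots\times C_n))\bigr)$ are Lagrangian in $M$, and their components form a covering family.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:moduli} and \ref{thm:coprime}]
The definition of $\Lambda^\flat$ involves only the Mukai pairing. The condition $\vv\in\Lambda^\flat$ is therefore preserved by the equivalence of Theorem \ref{thm:reduction}. Theorem \ref{thm:Gieseker}, applied on $(Y,\alpha')$, proves Theorem \ref{thm:moduli}.

Under the assumption of Theorem \ref{thm:coprime}, Proposition \ref{prop:kappa} gives $\kappa=1$. Its two claims then follow from Theorems \ref{thm:filtration} and \ref{thm:moduli}.
\end{proof}

\section{Applications and examples}\label{sec:applications}

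\subsection*{Manifolds of $K3^{[n]}$-type}

\begin{Cor}
Let $M$ be a projective hyperk\"ahler manifold of $K3^{[n]}$-type, with $n\ge2$ and Picard rank at least four. Assume that the Beauville-Bogomolov pairing on $\NS(M)$ has rank at least two modulo every prime. Then Conjecture \ref{conj} holds for $M$.
\end{Cor}

\begin{proof}
The algebraic part of the Markman-Mukai lattice of $M$ is indefinite of rank at least five, hence isotropic. By \cite[Proposition 4.1]{Huybrechts:cubic}, this implies that $M$ is birational to a moduli space of twisted sheaves on a K3 surface. By \cite[Theorem 1.2]{BM:MMP}, $M$ is then isomorphic to some $M_\sigma(\vv)$, and $\NS(M)\cong\vv^\perp\subset\Lambda$.

Suppose that a prime $p$ divides $\kappa$. By Proposition \ref{prop:kappa}, the corank one sublattice $\pp^\perp$ pairs trivially with $\Lambda$ modulo $p$. The pairing on $\Lambda$, and hence on $\NS(M)$, then has rank at most one modulo $p$. This contradicts the assumption, so $\kappa=1$ and Theorem \ref{thm:moduli} applies.
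\end{proof}

\subsection*{Filtrations on zero-cycles}
Let $M=M_\sigma(\vv)$ have dimension $2n$. The $i$-th step of Voisin's filtration on $\CH_0(M)_\Q$ is spanned by the points $E$ with $\dim O_E\ge n-i$. The $i$-th step of the Shen-Yin-Zhao filtration is spanned by those with $c(E)\in S_i$.

\begin{Cor}
If $\kappa=1$, there is a stable bundle of rank $r$ lying on a constant cycle Lagrangian subvariety of its moduli space. Consequently, the two filtrations agree on every $M_\sigma(\vv)$.
\end{Cor}

\begin{proof}
By \cite[Lemma 2.3]{LL} and its proof, there is a non-empty smooth projective moduli space all of whose points are stable bundles of rank $r$. If it is a point or a K3 surface, the first claim is clear. Otherwise, apply Theorem \ref{thm:Gieseker}(b) with $i=n$. The second claim is \cite[Corollary 1.3]{LL}, whose only hypothesis is the existence of such a bundle.
\end{proof}

\subsection*{K3 surfaces of Picard rank one}
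Let $\NS(X)=\Z H$. By Proposition \ref{prop:kappa}, a prime $p$ can divide $\kappa$ only if it divides $r$ and $H^2$, and $\alpha$ lies in the index $p$ subgroup of $\Br(X)[r]$ defined by $b.H\equiv0\pmod p$.

\begin{Ex}\label{ex:new}
Let $H^2=2$, let $p\equiv3\pmod4$ be prime, and let $b\in H^\perp$ be primitive and isotropic. The B-field $b/p$ defines a Brauer class of order $p$. The Mukai form is given by
\[
\tfrac12\,(ap,\,ab+kH,\,s)^2=k^2-pas .
\]
This is never $-1$, so $(X,\alpha)$ has no spherical object. Take $\vv=(p,b,-1)$. Then $M_\sigma(\vv)$ has dimension $2p+2$, and its N\'eron-Severi lattice $\langle2\rangle\oplus\langle-2p\rangle$ is anisotropic. So it has no birational Lagrangian fibration. Theorem \ref{thm:coprime} shows that it is nevertheless covered by Lagrangian subvarieties, and that it contains a constant cycle Lagrangian.
\end{Ex}

\begin{Ex}\label{ex:left}
Let $H^2=6$, let $b\in H^\perp$ satisfy $b^2=2$, and let $\alpha$ be defined by $b/3$. Consider a class $\ww\in\Lambda$ of rank $3a$ with $3\nmid a$. Then $\ww^2/2\equiv a^2\equiv1\pmod3$, so $\ww$ is neither spherical nor isotropic. The space $\ww^\perp_\Q\cong\langle6\rangle\oplus\langle-\ww^2\rangle$ is anisotropic, because $6\ww^2$ has odd $3$-adic valuation. Hence $\kappa=3$. On this twisted surface, Theorem \ref{thm:moduli} applies exactly to the Mukai vectors whose rank is divisible by $9$.
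\end{Ex}

\end{document}
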